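\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\nm}{{\lVert\cdot\rVert}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Conf}{Conf}

\title{Almost complete unit distance graphs in arbitrary norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petty conjectured that every norm on $\R^d$ admits $d+1$ points at pairwise distance 1. We prove that if a vanishing fraction of the pairs is exempt, then one can find almost twice as many points. For every $\epsilon>0$ and all large $d$, every norm on $\R^d$ admits a set of at least $(2-\epsilon)d$ points, of diameter 1, in which each point is at distance 1 from all but $O_\epsilon(d^{2/3}\log d)$ of the others. The constant 2 is best possible. Our sets span complete multipartite graphs, and for a range of parameters their parts are within two points of the largest size that a set of diameter 1 can have in a typical norm.
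\end{abstract}

\maketitle

\section{Introduction}
How many pairs among $n$ points can be at distance exactly 1? Erd\H{o}s asked this for the Euclidean plane \cite{Erd46}, and the question makes sense in any normed space. For a norm $\nm$ on $\R^d$, write $U_\nm(n)$ for the answer. When $n$ is large in terms of $d$, the least possible value of $U_\nm(n)$ is known asymptotically, and it is attained by most norms in the sense of Baire category (see Section~\ref{sec:prelim}). The upper bound below is due to Alon, Buci\'c, and Sauermann, and the lower bound to Greilhuber, Schildkraut, and Tidor.

\begin{thm}[{\cite[Theorem 1.1]{ABS25}, \cite[Theorem 1.4]{GST24}}]
\label{thm:known}
Fix $d\geq 2$. Most norms on $\R^d$ satisfy $U_\nm(n)\leq\frac d2n\log_2n$,and all norms on $\R^d$ satisfy $U_\nm(n)\geq(\frac d2-o(1))n\log_2n$ as $n\to\infty$.
\end{thm}

The lower bound takes effect only once $n$ is at least exponential in $d$. Far less is understood when $n$ is comparable to $d$, where one may hope for every pair to be at distance 1. A set with this property is called \emph{equilateral}, and in 1971 Petty conjectured that every norm on $\R^d$ has an equilateral set of $d+1$ points \cite{Pet71}. The conjecture has been verified for $d\leq 5$ \cite{Pet71,Mak07,Yan26}, for norms very close to the Euclidean one \cite{Bra99,Dek00}, and for norms close to $\ell_\infty$ \cite{SV08}. By passing to a subspace of one of the last two kinds, Swanepoel and Villa obtained a bound for all norms.

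\begin{thm}[{\cite[Theorem 1]{SV08}}]
\label{thm:sv}
For an absolute constant $c>0$, every norm on $\R^d$ has an equilateral set of at least $\exp(c\sqrt{\log d})$ points.
\end{thm}

For sets whose size is linear in $d$, one can make half of the pairs unit distances by using the copy of $K_{d-1,\infty}$ that every norm provides \cite[Lemma 7.4]{ABS25}. We show that one can do this for almost all of the pairs, even with nearly twice the number of points that Petty asked for.

\begin{thm}
\label{thm:main}
For each $\epsilon>0$ there is a constant $C$ such that the following holds for all sufficiently large $d$. For every norm on $\R^d$, there is a set of at least $(2-\epsilon)d$ points, of diameter 1, in which each point is at distance 1 from all but at most $Cd^{2/3}\log d$ of the others.
\end{thm}

In particular, for every norm on $\R^d$,
\[U_\nm(n)=(1-o(1))\binom n2\qquad\text{for all }n\leq 2d,\]
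where the $o(1)$ term depends only on $d$ and goes to $0$ as $d\to\infty$. This does not settle Petty's conjecture. Our set is a union of about $d^{1/3}/\log d$ tiny clusters, and two of its points are at distance 1 exactly when they lie in different clusters. The equilateral sets that it contains are therefore of size about $d^{1/3}/\log d$.

The \emph{unit distance graph} of a set joins two of its points when they are at distance 1. Write $K_r(q)$ for the complete $r$-partite graph with parts of size $q$. With somewhat fewer clusters, we obtain a much more precise statement.

\begin{thm}
\label{thm:multipartite}
Let $d$ be sufficiently large, let $r\leq d^{1/4}/\log d$ be a positive multiple of 4, and let $p\equiv1\pmod 4$ be a prime with
\[p\leq\frac{2d+1}{r-1}-2.\]
Then for every norm on $\R^d$ there is a set of diameter 1 whose unit distance graph is $K_r(p)$.
\end{thm}

Both theorems are sharp, by the following quick consequence of the work of Alon, Buci\'c, and Sauermann.

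\begin{prop}
\label{prop:upper}
For $d\geq2$ and most norms on $\R^d$, every set of $n$ points of diameter 1 spans at most $d(n-1)$ unit distances.
\end{prop}

So the constant 2 in Theorem~\ref{thm:main} cannot be increased, and the conclusion of Theorem~\ref{thm:multipartite} fails for most norms as soon as $p\geq 2d/(r-1)$. Our construction also shows that a large class of graphs occurs in all norms.

\begin{cor}
\label{cor:graphs}
For each $\epsilon>0$ there is $c>0$ such that, for all sufficiently large $d$, every graph with at most $(2-\epsilon)d$ vertices and chromatic number at most $cd^{1/3}/\log d$ is a subgraph of the unit distance graph of every norm on $\R^d$.
\end{cor}

\subsection*{Notation}
Let $[n]=\{1,\ldots,n\}$, and abbreviate the pair $\{i,j\}$ to $ij$. A \emph{$k$-matching} is a set of $k$ disjoint pairs. A \emph{convex body} is a compact convex set with nonempty interior, and $\vol$ is Lebesgue measure. Distances and diameters are measured in the norm under discussion, whose unit ball is $B$. Logarithms are natural unless a base is shown.

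\section{Warm-up construction: two clusters}

We first outline why every norm on $\R^d$ has a copy of $K_{p,p}$ in its unit distance graph whenever $p=4\kappa+1$ is a prime with $p\leq 2d-3$.

Fix points $y_1,y_2$ at distance 1. Near each $y_i$ place a cluster of $p$ distinct points, labelled by $\Z_p$. The distances between the two clusters form a function on $\Z_p^2$, and it suffices to make this function constant, since we can then rescale. So we want all of its nontrivial Fourier coefficients to vanish.

The group $\Z_p^2$ acts by shifting the labels in the two clusters, and this multiplies each Fourier coefficient by a character. In this situation a Borsuk--Ulam type theorem (Lemma~\ref{lem:bu}) gives a common zero, provided that a certain polynomial over $\F_p$ contains a monomial with all exponents at most $2\kappa(d-1)$. Here the polynomial is
\[(t_1t_2)^{2\kappa}\,(t_1^{p-1}-t_2^{p-1})^{2\kappa}.\]
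Its leading monomial would require $p\leq d-1$. However, its middle monomial has coefficient $\pm\binom{2\kappa}{\kappa}\neq0$ and both exponents equal to $2\kappa(2\kappa+1)$, which requires only $p\leq 2d-3$. This is the source of the factor 2.

Two difficulties appear with $r$ clusters. First, the coefficient of the middle monomial becomes $\pm(r\kappa)!/\kappa!^r$, which is zero in $\F_p$ for all $r\geq5$. We will use residues in characteristic $p$ to find a nearby monomial that survives. Second, symmetry only makes the distance constant between each \emph{pair} of clusters, which leaves $\binom r2$ values to be made equal. For this we move the centers $y_i$ inside a structure that we call a frame. In Section~\ref{sec:frames} we show that all norms have large frames, by studying the volume of the space of configurations of diameter at most 1.

Several ingredients have precedents. The use of symmetry follows the configuration space/test map scheme (see \cite{Mat03}) in the cohomological form of Fadell and Husseini \cite{FH88}. Extracting a coefficient by residues is a version of the formula of Karasev and Petrov \cite{KP12}. Brouwer's theorem was brought to equilateral sets by Brass \cite{Bra99} and Dekster \cite{Dek00}. Our volume comparison adapts Knothe's proof of the Brunn--Minkowski inequality \cite{Kno57}, and the sharp form of Young's inequality was applied to distances in normed spaces by Arias-de-Reyna, Ball, and Villa \cite{ABV98}.

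\section{Preliminaries}
\label{sec:prelim}
Identify each norm on $\R^d$ with its unit ball, and give the set of unit balls the Hausdorff metric. A statement holds for \emph{most norms} if the exceptions form a countable union of nowhere dense sets.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Most norms are strictly convex \cite{Kle59}. For most norms, moreover, a finite set of pairwise non-parallel unit vectors whose span over $\mathbb Q$ has dimension $\ell$ has at most $d\ell$ elements (\cite{ABS25}; see also \cite[Section 2.1]{ABD26}). Take a norm with both properties and a set of $n$ points of diameter 1. The differences of these points span a space of dimension at most $n-1$ over $\mathbb Q$, so it is enough to check that no two unit distances are parallel. Suppose that $x-y=x'-y'=u$ with $\|u\|=1$ and $x\neq x'$. Then $u$ is the midpoint of the distinct points $x-y'$ and $x'-y$ of $B$, contrary to strict convexity.
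\end{proof}

From now on the norm is arbitrary. For $1\leq k\leq r/2$, let $\cF_{r,k}$ be the family of sets $F\subseteq\binom{[r]}2$ that contain a $k$-matching. The \emph{diameter} of a configuration $x\in(\R^d)^r$ is $\max_{ij}\|x_i-x_j\|$.

\begin{defn}
\label{def:frame}
An \emph{$(r,k)$-frame} is a collection of configurations $x^F\in(\R^d)^r$, indexed by $F\in\cF_{r,k}$, such that
\begin{enumerate}
\item $\|x^F_i-x^F_j\|\leq1$ whenever $ij\notin F$; and
\item for every chain $F_1\subset\cdots\subset F_m$ in $\cF_{r,k}$, every convex combination of $x^{F_1},\ldots,x^{F_m}$ has diameter greater than 1.
\end{enumerate}
\end{defn}

For instance, a $(2,1)$-frame is a pair of points at distance greater than 1. Informally, a frame lets us push some pair in $F$ beyond distance 1, continuously in $F$, while all pairs outside $F$ stay within distance 1. The next result is proved in Section~\ref{sec:frames}.

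\begin{prop}
\label{prop:frames}
There is an absolute constant $c_0>0$ such that if $d\geq2$, $1\leq k\leq r/2$, and
\[r^4\log^3d\leq c_0kd,\]
then every norm on $\R^d$ has an $(r,k)$-frame.
\end{prop}

\section{Multipartite graphs from frames}
\label{sec:blowup}

Throughout this section $d\geq2$ and $p=4\kappa+1$ is a prime. Let $\Conf$ be the space of families $(\xi_u)_{u\in\Z_p}$ of distinct points in a fixed open ball of $\R^d$. The group $\Z_p$ acts freely on $\Conf$ by shifting the labels, so $G=\Z_p^r$ acts freely on $\Conf^r$.

All cohomology has coefficients in $\F_p$. Let $t\in H^2(B\Z_p)$ be the Euler class of the standard character of $\Z_p$, and let $t_1,\ldots,t_r\in H^2(BG)$ be the corresponding classes of the factors of $G$. The character of $G$ indexed by $(a_1,\ldots,a_r)$ has Euler class $\sum_ia_it_i$. A complex representation $V$ of $G$ is a sum of characters, and its Euler class $e(V)\in\F_p[t_1,\ldots,t_r]$ is the product of theirs. We need one fact about configuration spaces, which goes back to Cohen and Lusk \cite{CL76}; see \cite[Theorem 6.1]{BLZ15}.

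\begin{prop}
\label{prop:index}
The image of $t^j$ in $H^*(\Conf/\Z_p)$ is nonzero whenever $2j\leq(d-1)(p-1)$.
\end{prop}

The following lemma finds a zero of an equivariant map and a fixed point at the same time.

\begin{lemma}
\label{lem:bu}
Let $V$ be a complex representation of $G$ such that $e(V)$ contains a monomial with all exponents at most $2\kappa(d-1)$. Let $Y\subset\R^N$ be a nonempty compact convex set, on which $G$ acts trivially. Suppose that $f\colon\Conf^r\times Y\to V$ and $g\colon\Conf^r\times Y\to Y$ are continuous and $G$-equivariant. Then there is a point $(\xi,y)$ with $f(\xi,y)=0$ and $g(\xi,y)=y$.
\end{lemma}

\begin{proof}
Choose a closed Euclidean ball $D$, centered at $0$, whose interior contains $Y$. Extend $f$ and $g$ to $\Conf^r\times D$ through the nearest point map $D\to Y$. Any solution for the extended maps has $y\in Y$, so it suffices to treat these.

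Put $M=\Conf^r/G$. The map $(\xi,y)\mapsto(f(\xi,y),y-g(\xi,y))$ gives a section of the oriented vector bundle over $M\times D$ associated with $V\oplus\R^N$. Over $M\times\partial D$, the sections $(\tau f,y-\tau g)$ for $\tau\in[0,1]$ have no zeros. Hence our section has the same relative Euler class as the section $(0,y)$, namely
\[e(V)\times\iota\in H^*(M\times D,M\times\partial D),\]
where $\iota$ generates $H^N(D,\partial D)$. By the K\"unneth formula, distinct monomials in $t_1,\ldots,t_r$ lie in distinct direct summands of $H^*(M)$, and by Proposition~\ref{prop:index} the monomial in the hypothesis has nonzero image. So the relative Euler class is nonzero, and the section must vanish somewhere.
\end{proof}

To apply this lemma, we will need a nearly balanced monomial in the polynomial
\[P_n(y_1,\ldots,y_n)=\prod_{1\leq i<j\leq n}(y_i-y_j)^{2\kappa}\in\F_p[y_1,\ldots,y_n].\]
Dyson's constant term identity (see \cite{Goo70}) states that
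\begin{equation}
\label{eq:dyson}
\text{the coefficient of }\prod_{i=1}^ny_i^{(n-1)\kappa}\text{ in }P_n\text{ is }\pm\frac{(n\kappa)!}{\kappa!^{\,n}}.
\end{equation}
This is nonzero in $\F_p$ for $n=4$ and zero for $n=5$. The proof below uses both facts.

\begin{lemma}
\label{lem:monomial}
If $r=4a$, then $P_r$ contains a monomial with all exponents at most $ap-\kappa-1$.
\end{lemma}

\begin{proof}
Split $[r]$ into blocks $I_1,\ldots,I_a$ of size 4, and set $\lambda_i=\kappa+2(a-c)$ for $i\in I_c$. The polynomial $Q=P_r\prod_iy_i^{\lambda_i}$ is homogeneous of degree
\[\kappa r(r-1)+r(\kappa+a-1)=r(ap-1).\]
Let $\gamma$ be the coefficient of $\prod_iy_i^{ap-1}$ in $Q$. As every $\lambda_i\geq\kappa$, it suffices to prove that $\gamma\neq0$.

Introduce indeterminates $z_1,\ldots,z_a$. For a polynomial $\varphi(y)$, let $L(\varphi)$ be the sum of the residues of $\varphi(y)/\prod_c(y-z_c)^p$ at $z_1,\ldots,z_a$. Expanding at infinity shows that $L(y^m)=0$ for $m<ap-1$ and $L(y^{ap-1})=1$. Every monomial of $Q$ other than $\prod_iy_i^{ap-1}$ has an exponent below $ap-1$. Thus applying $L$ to $Q$ in each of its variables gives $\gamma$.

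In characteristic $p$ we have $(z_c+w-z_{c'})^p=(z_c-z_{c'})^p+w^p$. So the residue at $z_c$ is the coefficient of $w^{p-1}$ in $\varphi(z_c+w)$, divided by $\prod_{c'\neq c}(z_c-z_{c'})^p$. It follows that
\begin{equation}
\label{eq:residues}
\gamma=\sum_{\pi\colon[r]\to[a]}\frac{Q_\pi}{\prod_{i=1}^r\prod_{c\neq\pi(i)}(z_{\pi(i)}-z_c)^p},
\end{equation}
where $Q_\pi\in\F_p[z_1,\ldots,z_a]$ is the coefficient of $\prod_iw_i^{p-1}$ in $Q$ after the substitution $y_i=z_{\pi(i)}+w_i$.

The polynomial $P_5$ is homogeneous of degree $5(p-1)$, and by \eqref{eq:dyson} it does not contain $\prod_iy_i^{p-1}$. So each of its monomials has an exponent that is at least $p$. If $\pi$ takes the same value five times, then the substituted $Q$ is divisible by $P_5$ in the corresponding variables $w_i$, and hence $Q_\pi=0$. Since $r=4a$, the only remaining maps are those whose fibers $J_c=\pi^{-1}(c)$ all have size 4. These share the same denominator in \eqref{eq:residues}, so we need to show that the sum of their numerators is nonzero. We do this by finding its leading term in the lexicographic order.

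Fix such a map $\pi$, and factor
\[Q=R_\pi\cdot\prod_{c=1}^aP_4\big((y_i)_{i\in J_c}\big),\qquad R_\pi=\prod_{\pi(i)<\pi(j)}(y_i-y_j)^{2\kappa}\prod_iy_i^{\lambda_i}.\]
After the substitution, the $c$th copy of $P_4$ becomes a form of degree $12\kappa$ in $(w_i)_{i\in J_c}$. We need total degree $4(p-1)=16\kappa$ in these variables. A monomial $\prod_iy_i^{m_i}$ of $R_\pi$ therefore contributes to $Q_\pi$ a scalar multiple of
\[\prod_{c=1}^az_c^{m(J_c)-4\kappa},\qquad\text{where }m(J_c)=\sum_{i\in J_c}m_i.\]
The vector $(m(J_1),\ldots,m(J_a))$ is lexicographically largest for exactly one monomial of $R_\pi$, obtained by taking $y_i^{2\kappa}$ from every factor $(y_i-y_j)^{2\kappa}$ with $\pi(i)<\pi(j)$. This monomial has coefficient 1, and $m_i=\lambda_i+8\kappa(a-c)$ for $i\in J_c$. As $\pi$ varies, the resulting vector is lexicographically largest exactly when $J_c=I_c$ for all $c$, because $\lambda_i$ strictly decreases from one block to the next.

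It remains to check that this one monomial contributes a nonzero scalar. Its exponents are $m_i=\kappa+2p(a-c)$ for $i\in I_c$, so
\[(z_c+w_i)^{m_i}\equiv z_c^{2p(a-c)}(z_c+w_i)^\kappa\pmod{w_i^p}.\]
To gain degree $4\kappa$ in each block, we must take $w_i^\kappa$ from every one of these factors. The scalar is thus the $a$th power of the coefficient of $\prod_iw_i^{3\kappa}$ in $P_4$, which is nonzero by \eqref{eq:dyson}.
\end{proof}

We can now replace the points of a frame with clusters.

\begin{prop}
\label{prop:blowup}
Suppose that a norm on $\R^d$ has an $(r,k)$-frame, where $r$ is a multiple of 4 and $(r-1)(p+2)\leq2d+1$. Then there is a set of diameter 1 whose unit distance graph is $K_{r-2k+2}(p)$.
\end{prop}

\begin{proof}
Let $(x^F)$ be the frame and let $Y\subset(\R^d)^r$ be its convex hull. By compactness, there is $\delta\in(0,1/2)$ such that all the convex combinations in Definition~\ref{def:frame}(2) have diameter greater than $1+4\delta$. Define $\Conf$ using the ball $\{x:\|x\|<\delta\}$.

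Given $(\xi,y)\in\Conf^r\times Y$, the $i$th cluster consists of the $p$ distinct points $y_i+\xi_{i,u}$ for $u\in\Z_p$. For $i<j$, set
\[d_{ij}(u,v)=\|y_i+\xi_{i,u}-y_j-\xi_{j,v}\|,\]
and let $\rho_{ij}$ be the average of $d_{ij}$ over $\Z_p^2$. Then $\rho_{ij}$ is $G$-invariant, and it differs from $\|y_i-y_j\|$ by at most $2\delta$.

Choose one element from each pair $\pm(\alpha,\beta)$ in $\Z_p^2\setminus\{0\}$, and let $f(\xi,y)$ list the Fourier coefficients of all the functions $d_{ij}$ at the chosen frequencies. This is an equivariant map to a complex representation $V$ of $G$. The $d_{ij}$ are real, so $f$ vanishes exactly when they are all constant. Each of the $p+1$ lines through the origin in $\Z_p^2$ contains $2\kappa$ chosen frequencies. Hence, up to a nonzero scalar,
\[e(V)=\prod_{i<j}\Big(t_it_j\prod_{\beta\neq0}(t_i-\beta t_j)\Big)^{2\kappa}=(t_1\cdots t_r)^{2\kappa(r-1)}P_r(t_1^{p-1},\ldots,t_r^{p-1}).\]
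By Lemma~\ref{lem:monomial}, this contains a monomial with all exponents at most
\[2\kappa(r-1)+4\kappa\Big(\frac{rp}4-\kappa-1\Big)=2\kappa\cdot\frac{(r-1)(p+2)-3}2\leq2\kappa(d-1).\]

Next we define a map that moves the centers. Let $\rho=\max\{1,\max_{e}\rho_e\}$, where $e$ ranges over $\binom{[r]}2$. Put $s_e=\rho-\rho_e\geq0$, and let $Z=\{e:s_e>0\}$ be the set of pairs that are too short. For $F\in\cF_{r,k}$, set
\[\mu_F=\max\Big\{0,\ \min_{e\in F}s_e-\max_{e\notin F}s_e\Big\},\]
where a maximum over the empty set is 0. These weights are continuous and $G$-invariant. The sets $F$ with $\mu_F>0$ are superlevel sets of $s$, so they form a chain, and they are contained in $Z$. Also, $\mu_Z>0$ if $Z\in\cF_{r,k}$. Define
\[g(\xi,y)=\frac{y+\sum_F\mu_Fx^F}{1+\sum_F\mu_F}\in Y.\]
Lemma~\ref{lem:bu} provides a point $(\xi,y)$ with $f(\xi,y)=0$ and $g(\xi,y)=y$.

We claim that $Z\notin\cF_{r,k}$ at this point. Otherwise $\sum_F\mu_F>0$, and the equation $g(\xi,y)=y$ says that $y$ is a convex combination of the $x^F$ along a chain of subsets of $Z$. So $y$ has diameter greater than $1+4\delta$, and a pair $ij$ maximizing $\rho_{ij}$ satisfies $\rho_{ij}=\rho>1+2\delta$. This pair is not in $Z$. By Definition~\ref{def:frame}(1) we get $\|y_i-y_j\|\leq1$, and so $\rho_{ij}\leq1+2\delta$, a contradiction.

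Thus a maximal matching in $Z$ has at most $k-1$ pairs. Its vertices meet every pair in $Z$, so some $r-2k+2$ indices span no pair of $Z$. Keep only the clusters with these indices. Since $f(\xi,y)=0$, points in different clusters are at distance exactly $\rho\geq1$, while points in the same cluster are at distance less than $2\delta<1$. Dividing by $\rho$ gives the desired set.
\end{proof}

Granting Proposition~\ref{prop:frames}, our results now follow by choosing parameters.

\begin{proof}[Proof of Theorem~\ref{thm:multipartite}]
We have $r^4\log^3d\leq d/\log d\leq c_0d$ for large $d$. Apply Propositions~\ref{prop:frames} and~\ref{prop:blowup} with $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:graphs}]
We may assume that $\epsilon<1$. Let $r$ be the largest multiple of 4 with $r^3\log^3d\leq c_0\epsilon d/16$, and let $k=\lceil\epsilon r/16\rceil$. By Proposition~\ref{prop:frames}, the norm has an $(r,k)$-frame. Let $p$ be the largest prime with $p\equiv1\pmod4$ and $(r-1)(p+2)\leq2d+1$. The prime number theorem in arithmetic progressions gives $p=(2-o(1))d/r$. Proposition~\ref{prop:blowup} yields a set of diameter 1 with unit distance graph $K_{r'}(p)$, where
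\[r'p\geq(1-\epsilon/8)rp\geq(2-\epsilon/2)d\]
for large $d$. Each point is at distance 1 from all but $p-1=O_\epsilon(d^{2/3}\log d)$ of the others, which proves the theorem.

Now consider a graph with at most $(2-\epsilon)d$ vertices and chromatic number $\chi\leq\epsilon d/(2p)$. Its color classes can be cut into at most $(2-\epsilon)d/p+\chi\leq r'$ independent sets of size at most $p$. So it is a subgraph of $K_{r'}(p)$, which proves the corollary.
\end{proof}

\section{Frames in all norms}
\label{sec:frames}

We now prove Proposition~\ref{prop:frames}. The argument concerns the logarithm of the volume of the set of $n$-point configurations of diameter at most 1, as a function of $n$. If there is no frame, we show that this function is almost convex for $n\geq r$, even when the points are confined to a convex body. From this we deduce that the entropy of the first $j$ points of a random configuration soon becomes almost linear in $j$. On the other hand, invariance under translation forces this entropy to be strictly concave.

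Write $h(X)$ for the differential entropy of a random vector $X$. Besides the chain rule, the bound $h(X)\leq\log\vol K$ for $X$ supported in $K$, and the fact that conditioning does not increase entropy, we will use the following.

\begin{prop}
\label{prop:tools}
Let $D\geq1$.
\begin{enumerate}
\item For every convex body $K\subset\R^D$ there is a continuous map $T\colon(0,1)^D\to K$ such that each coordinate $T_i(\omega)$ depends only on $\omega_1,\ldots,\omega_i$ and is continuously differentiable in $\omega_i$, with $\partial_iT_i>0$ and $\prod_i\partial_iT_i=\vol K$.
\item Marginals of log-concave densities are log-concave. If $X$ has a log-concave density $f$ on $\R^D$, then $-\log f(X)$, whose mean is $h(X)$, has variance at most $D$.
\item For all probability densities $f_1,f_2,f_3$ on $\R^D$,
\[\iint\big(f_1(u)f_2(v)f_3(u+v)\big)^{2/3}\,du\,dv\leq(3/4)^{D/2}.\]
\end{enumerate}
\end{prop}

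The map in (1) is the Knothe map \cite{Kno57}. Part (2) combines Pr\'ekopa's theorem with a bound of Nguyen and Wang; see \cite[Theorem 2.3]{FMW16}. Part (3) is the sharp Young inequality with all three exponents equal to $3/2$ \cite{Bec75,BL76}.

Fix a norm on $\R^d$ and integers $1\leq k\leq r/2$, with $d\geq3$. Let $A\subset\R^d$ be a convex body of diameter at most 2. For $F\subseteq\binom{[n]}2$, define the convex body
\[W_n(A,F)=\{x\in A^n:\|x_i-x_j\|\leq1\text{ for all }ij\notin F\},\]
and write $W_n(A)=W_n(A,\emptyset)$. For $0\leq b\leq n/2$, let $w_A(n,b)=\log\vol W_n(A,F)$, where $F$ is any $b$-matching. This is nondecreasing in $b$. Finally, put $\Gamma=3r^2\log d$.

\begin{lemma}
\label{lem:volume}
If there is no $(r,k)$-frame, then $w_A(n,k)\leq w_A(n,0)+\Gamma$ for $r\leq n\leq d$.
\end{lemma}

\begin{proof}
For each $F\in\cF_{r,k}$, let $T^F\colon(0,1)^{dn}\to W_n(A,F)$ be the map from Proposition~\ref{prop:tools}(1). Since $F$ contains a $k$-matching, $\prod_i\partial_iT^F_i\geq e^{w_A(n,k)}$.

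Fix $\omega\in(0,1)^{dn}$. The first $r$ points of the configurations $T^F(\omega)$ satisfy Definition~\ref{def:frame}(1), so they violate Definition~\ref{def:frame}(2). All pairs outside $\binom{[r]}2$ are within distance 1 in every $T^F(\omega)$. Hence some convex combination of the $T^F(\omega)$ along a chain lies in $W_n(A)$.

The chain has at most $N=\binom r2$ members. Let $q=d^4$, and round the weights up or down to multiples of $1/q$, keeping their sum equal to 1. As $A$ has diameter at most 2, this changes each distance by at most $2N/q\leq d^{-2}$. So there are sets $F_1\subseteq\cdots\subseteq F_q$ in $\cF_{r,k}$ for which the map $T=\frac1q\sum_{l=1}^qT^{F_l}$ sends $\omega$ into
\[W'=\{x\in A^n:\|x_i-x_j\|\leq1+d^{-2}\text{ for all }ij\}.\]
Shrinking by the factor $1+d^{-2}$ toward a point of $A$ maps $W'$ into $W_n(A)$. Since $n\leq d$, this gives $\vol W'\leq e\cdot\vol W_n(A)$.

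A sequence $F_1\subseteq\cdots\subseteq F_q$ is determined by the number of its members containing each pair, so there are at most $(q+1)^N$ of them. Therefore a single map $T$ of this form sends a Borel set $\Omega$ of measure at least $(q+1)^{-N}$ into $W'$. This map is again triangular with $\partial_iT_i>0$, and in particular it is injective. Changing variables one coordinate at a time and applying the AM--GM inequality, we find
\[\vol W'\geq\int_\Omega\prod_i\partial_iT_i\geq\int_\Omega\prod_{l=1}^q\Big(\prod_i\partial_iT_i^{F_l}\Big)^{1/q}\geq(q+1)^{-N}e^{w_A(n,k)}.\]
The lemma follows, as $1+N\log(q+1)\leq\Gamma$.
\end{proof}

Set $J=4r$. For $n\geq2J$, let $\theta_n\in(0,1)$ be defined by $J=\theta_nr+(1-\theta_n)n$.

\begin{lemma}
\label{lem:convex}
If there is no $(r,k)$-frame, then for $2J\leq n\leq d$,
\[w_A(J,0)\leq\theta_nr\log\vol A+(1-\theta_n)w_A(n,0)+\frac{\Gamma Jn}k.\]
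\end{lemma}

\begin{proof}
Let $r<m<n$ and $0\leq b<k$, and let $F$ be a $b$-matching in $[m-1]$. For $x\in W_{m-1}(A,F)$, let $v(x)$ be the volume of $A\cap\bigcap_i(x_i+B)$. The integrals of $1$, $v$, and $v^2$ over $W_{m-1}(A,F)$ have logarithms $w_A(m-1,b)$, $w_A(m,b)$, and $w_A(m+1,b+1)$. By the Cauchy--Schwarz inequality,
\[w_A(m+1,b+1)-2w_A(m,b)+w_A(m-1,b)\geq0.\]
Define $\bar w(m)=\frac1k\sum_{b=0}^{k-1}w_A(m,b)$. Averaging over $b$ and using Lemma~\ref{lem:volume}, we obtain
\[\bar w(m+1)-2\bar w(m)+\bar w(m-1)\geq-\frac{w_A(m+1,k)-w_A(m+1,0)}k\geq-\frac\Gamma k.\]
So $\bar w(m)+\Gamma m^2/(2k)$ is convex for $r\leq m\leq n$, and hence
\[\bar w(J)\leq\theta_n\bar w(r)+(1-\theta_n)\bar w(n)+\frac\Gamma{2k}(J-r)(n-J).\]
To finish, note that $w_A(J,0)\leq\bar w(J)$, that $\bar w(r)\leq r\log\vol A$, that $\bar w(n)\leq w_A(n,0)+\Gamma$, and that $Jn\geq2k$.
\end{proof}

The freedom to choose $A$ lets us replace the volumes in this inequality with entropies.

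\begin{lemma}
\label{lem:entropy}
Suppose that there is no $(r,k)$-frame. Let $2J\leq n\leq d$, let $(x_1,\ldots,x_n)$ be uniformly distributed in $W_n(A)$, and write $h_j=h(x_1,\ldots,x_j)$. Then
\[h_J\leq\theta_nrh_1+(1-\theta_n)h_n+E_n,\qquad\text{where }E_n=\frac{\Gamma Jn}k+2(r+1)\sqrt{Jd}+1.\]
\end{lemma}

\begin{proof}
Let $f_j$ be the density of $(x_1,\ldots,x_j)$, given by the normalized volumes of the fibers of $W_n(A)$. It is log-concave and upper semicontinuous. Put $\Delta=2\sqrt{Jd}$ and
\[A'=\{x:f_1(x)\geq e^{-h_1-\Delta}\}\subseteq A.\]
By Proposition~\ref{prop:tools}(2) and Chebyshev's inequality, each $x_i$ lies outside $A'$ with probability at most $1/(4J)$. In particular $A'$ is a convex body, and $\log\vol A'\leq h_1+\Delta$ because $f_1$ has integral 1. Likewise, $f_J(x_1,\ldots,x_J)$ exceeds $e^{-h_J+\Delta}$ with probability at most $1/4$.

So with probability at least $1/2$, the point $(x_1,\ldots,x_J)$ lies in the part of $W_J(A')$ where $f_J\leq e^{-h_J+\Delta}$. This shows that $w_{A'}(J,0)\geq h_J-\Delta-\log2$. We also have $w_{A'}(n,0)\leq w_A(n,0)=h_n$. Now apply Lemma~\ref{lem:convex} to $A'$.
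\end{proof}

Our last lemma holds for every norm, whether or not it has a frame.

\begin{lemma}
\label{lem:young}
Let $\ell\geq2$, let $(x_1,\ldots,x_{3\ell-1})$ be uniformly distributed in $W_{3\ell-1}(B)$, and write $H_j=h(x_1,\ldots,x_j)$. Then
\[2H_{2\ell-1}-H_{\ell-1}-H_{3\ell-1}\geq\frac d2\log\frac43.\]
\end{lemma}

\begin{proof}
Put $x_0=0$. Then $(x_0,\ldots,x_{3\ell-1})$ is a uniformly random configuration of diameter at most 1, taken modulo translation. So the joint distribution of the differences $x_i-x_j$ is invariant under permutations of all $3\ell$ indices.

For $a\in\{0,1,2\}$, let $S_a=(x_{a\ell+i}-x_{a\ell})_{0<i<\ell}$, and write $S=(S_0,S_1,S_2)$. Let $U=x_\ell-x_0$ and $V=x_{2\ell}-x_\ell$. Linear changes of variables with determinant $\pm1$ give
\[h(S_0)=H_{\ell-1},\qquad h(S_0,S_1,U)=H_{2\ell-1},\qquad h(S,U,V)=H_{3\ell-1}.\]
Conditionally on $S$, let $f$, $f_1$, $f_2$, $f_3$ be the densities of $(U,V)$, $U$, $V$, $U+V$. By Jensen's inequality and Proposition~\ref{prop:tools}(3),
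\[\mathbb E\log\frac{(f_1(U)f_2(V)f_3(U+V))^{2/3}}{f(U,V)}\leq-\frac d2\log\frac43.\]
By symmetry, $U$, $V$, and $U+V$ have the same entropy given $S$, so the left side equals $h(U,V\mid S)-2h(U\mid S)$. Moreover, $h(U\mid S)\leq h(U\mid S_0,S_1)=H_{2\ell-1}-h(S_0,S_1)$. Therefore
\[H_{3\ell-1}=h(S)+h(U,V\mid S)\leq h(S)-2h(S_0,S_1)+2H_{2\ell-1}-\frac d2\log\frac43.\]
Finally, $h(S)\leq h(S_0,S_1)+h(S_2\mid S_0)=2h(S_0,S_1)-H_{\ell-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frames}]
Suppose that some norm on $\R^d$ has no $(r,k)$-frame. Since $k\leq r$, the hypothesis gives $r^3\log^3d\leq c_0d$. Set
\[L=\lceil\log_2d\rceil,\qquad\ell=LJ+1,\qquad M=3\ell-1.\]
If $c_0$ is small, then $d\geq3$ and $M\leq d$. Let $x_1,\ldots,x_M$ and $H_j$ be as in Lemma~\ref{lem:young}, with $x_0=0$ and $H_0=0$. The points $x_1,\ldots,x_M$ are exchangeable, so $H_j$ is concave in $j$. For $0\leq m<M$, define
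\[\sigma_m=\frac{H_M-H_m}{M-m}\qquad\text{and}\qquad u_m=H_{m+1}-H_m-\sigma_m\geq0.\]
Thus $u_m$ measures how far $H$ is from being linear between $m$ and $M$. We have $H_1\leq\log\vol B$. We also have $H_M\geq M\log\vol(B/2)$, because $W_M(B)$ contains $(B/2)^M$. Hence $u_0\leq d\log2$.

We next show that $u_m$ decays geometrically. Let $m\leq(L-1)J$ and $n=M-m$, so that $n\geq2J$. Given $x_1,\ldots,x_m$, the remaining $n$ points are uniformly distributed in $W_n(A)$, where $A=\bigcap_{i=0}^m(x_i+B)$ is almost surely a convex body of diameter at most 2. Applying Lemma~\ref{lem:entropy} and averaging over $x_1,\ldots,x_m$ gives
\[H_{m+J}-H_m\leq\theta_nr(H_{m+1}-H_m)+(1-\theta_n)(H_M-H_m)+E_M.\]
Subtract $J\sigma_m=\theta_nr\sigma_m+(1-\theta_n)n\sigma_m$ from both sides. The quantity $X=H_{m+J}-H_m-J\sigma_m$, which is nonnegative by concavity, then satisfies $X\leq ru_m+E_M$. Concavity also gives $H_{m+J+1}-H_{m+J}\leq\sigma_m+X/J$, while $\sigma_{m+J}=\sigma_m-X/(n-J)$. Consequently
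\[u_{m+J}\leq\frac XJ+\frac X{n-J}\leq\frac{2X}J\leq\frac{u_m}2+\frac{2E_M}J.\]
After $L$ steps we reach $u_{\ell-1}\leq2^{-L}u_0+4E_M/J\leq1+4E_M/J$.

Now $H_{3\ell-1}=H_{\ell-1}+2\ell\sigma_{\ell-1}$, and by concavity $H_{2\ell-1}\leq H_{\ell-1}+\ell(\sigma_{\ell-1}+u_{\ell-1})$. So Lemma~\ref{lem:young} implies that
\[\frac d2\log\frac43\leq2\ell u_{\ell-1}\leq2\ell\Big(1+\frac{4E_M}J\Big).\]
Here $\ell$ and $M$ are $O(r\log d)$, and $E_M/J=O(\Gamma M/k+\sqrt{rd})$. The right side is therefore
\[O\Big(\frac{r^4\log^3d}k+\sqrt{r^3d}\,\log d\Big)=O\big((c_0+\sqrt{c_0})\,d\big),\]
with absolute implied constants. For sufficiently small $c_0$ this is a contradiction.
\end{proof}

\begin{thebibliography}{FMW16}

\bibitem[ABD26]{ABD26} N.~Alon, M.~Buci\'c, and J.~Davies, \emph{Hadwiger--Nelson problem for typical norms}, arXiv:2609.36220.

\bibitem[ABS25]{ABS25} N.~Alon, M.~Buci\'c, and L.~Sauermann, \emph{Unit and distinct distances in typical norms}, Geom. Funct. Anal. \textbf{35} (2025), 1--42.

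\bibitem[ABV98]{ABV98} J.~Arias-de-Reyna, K.~Ball, and R.~Villa, \emph{Concentration of the distance in finite dimensional normed spaces}, Mathematika \textbf{45} (1998), 245--252.

\bibitem[Bec75]{Bec75} W.~Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. \textbf{102} (1975), 159--182.

\bibitem[BLZ15]{BLZ15} P.~V.~M. Blagojevi\'c, W.~L\"uck, and G.~M. Ziegler, \emph{Equivariant topology of configuration spaces}, J. Topol. \textbf{8} (2015), 414--456.

\bibitem[BL76]{BL76} H.~J. Brascamp and E.~H. Lieb, \emph{Best constants in Young's inequality, its converse, and its generalization to more than three functions}, Adv. Math. \textbf{20} (1976), 151--173.

\bibitem[Bra99]{Bra99} P.~Brass, \emph{On equilateral simplices in normed spaces}, Beitr\"age Algebra Geom. \textbf{40} (1999), 303--307.

\bibitem[CL76]{CL76} F.~Cohen and E.~L. Lusk, \emph{Configuration-like spaces and the Borsuk--Ulam theorem}, Proc. Amer. Math. Soc. \textbf{56} (1976), 313--317.

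\bibitem[Dek00]{Dek00} B.~V. Dekster, \emph{Simplexes with prescribed edge lengths in Minkowski and Banach spaces}, Acta Math. Hungar. \textbf{86} (2000), 343--358.

\bibitem[Erd46]{Erd46} P.~Erd\H{o}s, \emph{On sets of distances of $n$ points}, Amer. Math. Monthly \textbf{53} (1946), 248--250.

\bibitem[FH88]{FH88} E.~Fadell and S.~Husseini, \emph{An ideal-valued cohomological index theory with applications to Borsuk--Ulam and Bourgin--Yang theorems}, Ergodic Theory Dynam. Systems \textbf{8}$^*$ (1988), 73--85.

\bibitem[FMW16]{FMW16} M.~Fradelizi, M.~Madiman, and L.~Wang, \emph{Optimal concentration of information content for log-concave densities}, High Dimensional Probability VII, Birkh\"auser, 2016, 45--60.

\bibitem[Goo70]{Goo70} I.~J. Good, \emph{Short proof of a conjecture by Dyson}, J. Math. Phys. \textbf{11} (1970), 1884.

\bibitem[GST24]{GST24} J.~Greilhuber, C.~Schildkraut, and J.~Tidor, \emph{More unit distances in arbitrary norms}, arXiv:2410.07557.

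\bibitem[KP12]{KP12} R.~N. Karasev and F.~V. Petrov, \emph{Partitions of nonzero elements of a finite field into pairs}, Israel J. Math. \textbf{192} (2012), 143--156.

\bibitem[Kle59]{Kle59} V.~Klee, \emph{Some new results on smoothness and rotundity in normed linear spaces}, Math. Ann. \textbf{139} (1959), 51--63.

\bibitem[Kno57]{Kno57} H.~Knothe, \emph{Contributions to the theory of convex bodies}, Michigan Math. J. \textbf{4} (1957), 39--52.

\bibitem[Mak07]{Mak07} V.~V. Makeev, \emph{Equilateral simplices in normed 4-space}, J. Math. Sci. \textbf{140} (2007), 548--550.

\bibitem[Mat03]{Mat03} J.~Matou\v{s}ek, \emph{Using the Borsuk--Ulam theorem}, Springer, 2003.

\bibitem[Pet71]{Pet71} C.~M. Petty, \emph{Equilateral sets in Minkowski spaces}, Proc. Amer. Math. Soc. \textbf{29} (1971), 369--374.

\bibitem[SV08]{SV08} K.~J. Swanepoel and R.~Villa, \emph{A lower bound for the equilateral number of normed spaces}, Proc. Amer. Math. Soc. \textbf{136} (2008), 127--131.

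\bibitem[Yan26]{Yan26} K.~Yang, \emph{Petty's equilateral-set conjecture in dimension five}, arXiv:2610.39967.

\end{thebibliography}

\end{document}
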